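\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}\newcommand{\pr}{\mathbb{P}}
\newcommand{\al}{\alpha}\newcommand{\ep}{\epsilon}\newcommand{\del}{\delta}
\newcommand{\Lam}{\Lambda}\newcommand{\om}{\omega}\newcommand{\p}{\partial}
\newcommand{\vt}{\vartheta}\newcommand{\cip}{\xrightarrow{p}}

\title[Range estimation for L\'evy driven Mat\'ern fields]
{Optimal infill estimation of the range of Mat\'ern fields driven by locally stable L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

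\begin{document}

\begin{abstract}
We study estimation of the range parameter of a Mat\'ern field observed at $n$ grid points of a fixed cube in dimension $d\le3$. For Gaussian fields, Zhang \cite{Zha04} proved that no consistent estimator exists. We show that the range is consistently estimable, for every smoothness, when the field is driven by a symmetric locally $\beta$-stable L\'evy noise with $\beta<2$. If the Mat\'ern operator is a differential operator, an estimator based on a stable quasi-likelihood is asymptotically mixed normal at rate $n^{1/\beta-1/2}$. For arbitrary smoothness and $\beta\ge1$, a second estimator attains every smaller power of $n$. We also prove that the rate $n^{1/\beta-1/2}$ cannot be improved for noises of type G. In particular, the minimax exponent for symmetric normal inverse Gaussian Mat\'ern fields is $1/2$.
\end{abstract}

\maketitle

\section{Introduction}

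The Mat\'ern field is the standard model of spatial statistics, and one of its best known properties is a negative one. In dimension $d\le3$, the range of a Gaussian Mat\'ern field cannot be estimated consistently from one realization on a bounded set, however densely it is sampled \cite{Zha04}; see \cite{PBSO24} for a survey. Data with local peaks have motivated fields with the same covariance in which the Gaussian white noise is replaced by a pure-jump L\'evy noise \cite{Bol14,WB15,BW20,BM17}. To our knowledge, it has not been determined whether the range of these fields is estimable under infill sampling, or at what rate. These are the questions of the present paper.

We consider the stationary solution of
\begin{equation}\label{spde}
(\theta-\Delta)^{\al/2}X=\dot\Lam\quad\text{on }\R^d,\qquad d\in\{1,2,3\},
\end{equation}
where:
\begin{itemize}
\item $\Lam$ is a symmetric pure-jump L\'evy white noise with unknown L\'evy measure;
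\item the order $\al>d/2$ is known, $\al-d/2$ being the Mat\'ern smoothness;
\item $\theta\in\Theta=[\theta_*,\theta^*]$, with $0<\theta_*<\theta^*<\infty$, is unknown, and $\theta^{-1/2}$ is the range.
\end{itemize}
The data are the values
\begin{equation}\label{data}
X(hj),\qquad j\in\{1,\dots,N\}^d,\qquad h=1/N,\quad n=N^d,
\end{equation}
in the fixed cube $D=(0,1]^d$. We assume that at small scales the noise looks $\beta$-stable for some $\beta\in(0,2)$. Our results identify
\[
n^{1/\beta-1/2}
\]
as the optimal rate for $\theta$. It is attained exactly when $\al$ is an even integer (Theorem \ref{thm1}), and up to an arbitrarily small power of $n$ whenever $\al\ge d(1/\beta-1/2)$ (Theorem \ref{thm2}). The latter condition always holds if $\beta\ge1$. Theorem \ref{thm3} gives the matching lower bound for every $\al$ and every such noise of type G.

The starting point is an idea of Masuda \cite{Mas19}. For a stochastic differential equation driven by a locally stable process, he treated the Euler residuals as stable variables and showed that the resulting quasi-likelihood estimates the drift on a fixed time interval, which is impossible for diffusions. In \eqref{spde} the parameter $\theta$ enters through lower-order terms, so it plays the role of a drift.

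\medskip

Two comments place the results in context.
\begin{enumerate}
\item The proofs in \cite{Mas19} rest on martingales and on nearly independent residuals. Here there is no time ordering, the regressors depend on the noise in the residuals, and the residuals remain dependent in the limit. If $\al$ is not even, the operator is nonlocal and one large jump disturbs the residuals far away. The lower bound needs a separate argument, because the likelihood of \eqref{data} has no product form.
\item For Gaussian fields the range is estimable when $d\ge5$ \cite{And10}, and the case $d=4$ is treated in \cite{BK23,Pil26}. The fixed-domain results beyond Gaussianity that we know of concern latent Gaussian fields \cite{Zha04}, eigenfunction expansions with independent coefficients \cite{KKM24}, or prediction \cite{BA26}. The closest positive results are for $d=1$ and causal first-order equations, such as that of the Ornstein--Uhlenbeck process \cite{Mas19,KM26}.
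\end{enumerate}

\medskip

We write $\hat f(\xi)=\int e^{-i\xi\cdot x}f(x)dx$ and $\|f\|_\beta=(\int\|f\|^\beta)^{1/\beta}$, also when $\beta<1$ or $f$ is vector valued. The relation $a\lesssim b$ means $a\le Cb$ with $C$ independent of $n$ and $\theta$, and $n$ is always taken large. The symbol $MN(0,\Sigma)$ denotes the law of $\Sigma^{1/2}Z$, with $Z$ standard normal and independent of $\Lam$. Stable convergence in law refers to $\sigma(\Lam)$.

Section \ref{s2} contains the assumptions and two basic lemmas, which are proved in Section \ref{s4}. The estimators and theorems are stated in Section \ref{s3}, and the theorems are proved in Section \ref{s5}.

\section{Basic setup and assumptions}\label{s2}

\subsection{Locally stable L\'evy noise}

The noise is generated by a Poisson random measure of jumps $(y,z)\in\R^d\times\R$ with intensity $dy\,\nu(dz)$, where $\nu$ is a symmetric L\'evy measure. Thus $\Lam(f)=\int fd\Lam$ satisfies
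\[
\E e^{i\Lam(f)}=\exp\Big(-\int\Psi(f(y))dy\Big),\qquad \Psi(u)=\int(1-\cos uz)\nu(dz).
\]

\begin{ass}[Noise]\label{A}\leavevmode
\begin{enumerate}
\item For some $\beta\in(0,2)$ and $c>0$, the ratio $\Psi(u)/|u|^\beta$ is bounded and tends to $c^\beta$ as $|u|\to\infty$.
\item In addition, the noise is of type G: $\nu=\int_0^\infty N(0,v)\pi(dv)$ for the L\'evy measure $\pi$ of a subordinator.
\end{enumerate}
\end{ass}

Part (2) is used only for the lower bound. Let $S$ be the stable noise with exponent $c^\beta|u|^\beta$, and put $\Lam_t(f)=t^{-d/\beta}\Lam(f(\cdot/t))$ for $t\in(0,1]$.

\begin{lem}\label{Lnoise}
Let Assumption \ref{A}(1) hold.
\begin{enumerate}
\item There is a constant $C$ such that $\E(1\wedge\|\Lam_t(f)\|^2)\le C\|f\|_\beta^\beta$ for all $t$ and all $f$ with values in any separable Hilbert space. In particular,
\begin{equation}\label{tail}
\pr\big(\|\Lam(f)\|>x\|f\|_\beta\big)\le Cx^{-\beta},\qquad x>0.
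\end{equation}
\item If $t\to0$ and $f_t\to f$ in $L^\beta(\R^d;\R^k)$, then $\Lam_t(f_t)\to S(f)$ in law.
\end{enumerate}
\end{lem}

\begin{ex}
For $\varkappa\ge0$ let $\Psi(u)=c^\beta\{(\varkappa^2+u^2)^{\beta/2}-\varkappa^\beta\}$. This is a Bernstein function of $u^2$, and both parts of Assumption \ref{A} hold. The case $\varkappa=0$ is the stable noise. For $\varkappa>0$ all moments are finite and $X$ has exactly a Mat\'ern covariance. The case $\beta=1$, $\varkappa>0$ is the symmetric normal inverse Gaussian (NIG) noise of \cite{WB15,BW20}.
\end{ex}

\subsection{The field and its residuals}

The solution of \eqref{spde} is
\[
X(x)=\Lam(G_\theta(x-\cdot)),\qquad \hat G_\theta(\xi)=(\theta+|\xi|^2)^{-\al/2}.
\]
We use the following standard properties of the Bessel kernel $G_\theta$. It belongs to $L^2$ and is smooth off the origin. It satisfies $|\p^\gamma G_\theta(x)|\lesssim|x|^{-d-s}$ if $s\ge|\gamma|-\al$ and $s>-d$. On $\{|x|\ge1\}$, it and all its derivatives in $(x,\theta)$ are $O(e^{-c_0|x|})$ with $c_0=\sqrt{\theta_*}/2$.

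Suppose now that $\al=2m$ with $m\in\mathbb N$. Let $A_h$ be a finite-difference approximation of $-\Delta$ of integer order $q\ge1$. That is, its Fourier multiplier is $h^{-2}\sigma(h\xi)$, where $\sigma$ is a real even trigonometric polynomial with $\sigma(\xi)=|\xi|^2+O(|\xi|^{2+q})$ at the origin. We require
\begin{equation}\label{q}
(d+q)\beta>2d.
\end{equation}
Central differences provide every even $q$, and $q=4$ suffices if $\beta\ge1$. With $\psi_h(y)=h^d\{(\theta+A_h)^mG_\theta\}(hy)$, the normalized residuals are
\begin{equation}\label{res}
\ep_{n,j}:=n^{1/\beta-1}(\theta+A_h)^mX(hj)=\Lam_h(\psi_h(j-\cdot)).
\end{equation}
Define $\psi\ne0$ by $\hat\psi(\xi)=(\sigma(\xi)/|\xi|^2)^m$, and let $\ep_j=S(\psi(j-\cdot))$.

\begin{lem}\label{Lker}
Uniformly in $\theta\in\Theta$, we have $|\psi_h(y)|\lesssim|y|^{-d-q}$ outside a fixed ball, and $\psi_h\to\psi$ in $L^2$ and in $L^\beta$. Hence, under Assumption \ref{A}(1), the finite-dimensional laws of $(\ep_{n,j})_j$ converge to those of $(\ep_j)_j$.
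\end{lem}

\section{Stable quasi-likelihood estimation and optimal rates}\label{s3}

\subsection{Heuristic for construction}

Let $\al=2m$. Let $J_n$ be the set of $j$ for which $A_h^kX(hj)$, $k\le m$, can be computed from \eqref{data}; it omits $O(N^{d-1})$ sites. For $a\in\R^m$ put
\[
R_j=\big(A_h^kX(hj)\big)_{k=0}^{m-1},\qquad e_j(a)=A_h^mX(hj)+a\cdot R_j,\qquad a(\theta)=\Big(\tbinom mk\theta^{m-k}\Big)_{k=0}^{m-1}.
\]
By Lemma \ref{Lker}, each $e_j(a(\theta))$ is approximately stable. Let $\phi_{\beta'}$ be the density with characteristic function $\exp(-|u|^{\beta'})$, where $\beta'\in(0,2)$ is a working index. The natural choice is $\beta'=\beta$, but any value is allowed. Following \cite{Mas19}, we form the quasi-likelihood $\sum_j\log\{s^{-1}\phi_{\beta'}(e_j(a)/s)\}$. Its score in $a$ is proportional to
\[
\sum_{j\in J_n}R_j\,g(e_j(a)/s),\qquad g=-\phi_{\beta'}'/\phi_{\beta'}.
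\]
This score need not be centered, since $R_j$ depends on the noise near $hj$; the same difficulty affects least squares for spatial autoregressions \cite{Whi54}. We therefore divide $D$ into $K^d\ge m$ equal cubes $Q$, with $K$ fixed, and replace $R_j$ by its average $\bar R_j$ over the cube containing $hj$. The estimator is defined in three steps.
\begin{enumerate}
\item Let $\tilde a_n$ minimize $\sum_{j\in J_n}|e_j(a)|$. For stochastic differential equations this criterion is studied in \cite{KM26}.
\item Let $\hat s_n$ be a median of $\{|e_j(\tilde a_n)|\}_{j\in J_n}$ divided by $\mathfrak m$, the median of $|Y|$ for $Y\sim\phi_{\beta'}$.
\item Let $\hat a_n$ be a root nearest to $\tilde a_n$ of
\begin{equation}\label{score}
\sum_{j\in J_n}\bar R_j\,g(e_j(a)/\hat s_n)=0,
\end{equation}
with $\hat a_n=\tilde a_n$ if $\hat s_n=0$ or there is no root. Let $\hat\theta_n$ be the last coordinate of $\hat a_n$ divided by $m$.
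\end{enumerate}
Apart from \eqref{q}, no knowledge of $\beta$, $c$ or $\nu$ is used.

\subsection{Main result: asymptotic mixed normality}

Let $R=((-\Delta)^kX)_{k=0}^{m-1}$, which is a random element of $L^2(D;\R^m)$. Let $s_0$ be the median of $|\ep_0|/\mathfrak m$, and set
\[
\Gamma=\sum_Q\frac1{|Q|}\Big(\int_QR\Big)\Big(\int_QR\Big)^{\!\top},\quad
\lambda=\E g'(\ep_0/s_0),\quad
\tau^2=\lim_{N\to\infty}\frac1{N^d}\mathrm{Var}\sum_{j\in\{1,\dots,N\}^d}g(\ep_j/s_0).
\]
The function $g$ is odd and smooth, with $|g^{(k)}(y)|\le C_k(1+|y|)^{-k-1}$. Integration by parts and unimodality of symmetric stable densities give $\lambda>0$.

\begin{thm}\label{thm1}
Let $\al=2m$, and let Assumption \ref{A}(1) and \eqref{q} hold. Suppose that the $n$th sample is generated with parameter $\theta_n\to\theta$ in $\Theta$. Then $\Gamma$, computed at $\theta$, is a.s.\ positive definite, and
\[
n^{1/\beta-1/2}\big(\hat a_n-a(\theta_n)\big)\longrightarrow MN\big(0,(s_0\tau/\lambda)^2\,\Gamma^{-1}\big)
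\]
stably in law. In particular, $n^{1/\beta-1/2}(\hat\theta_n-\theta)$ is bounded in probability uniformly in $\theta\in\Theta$.
\end{thm}

\subsection{Arbitrary smoothness}

For general $\al$ we still use residuals that are symmetric and locally stable at the true parameter. The bounded score is replaced by a robust average taken successively over several scales. The construction is given in Section \ref{s53}.

\begin{thm}\label{thm2}
Let $\al>d/2$ and let Assumption \ref{A}(1) hold. For each $0<r<\min(1/\beta-1/2,\al/d)$ there are estimators $\check\theta_n$, depending on the noise law only through $\beta$, such that
\[
\sup_{\theta\in\Theta}\pr_\theta\big(|\check\theta_n-\theta|>n^{-r}\big)\to0.
\]
\end{thm}

\subsection{Lower bound}

Let $P^n_\theta$ be the law of \eqref{data}.

\begin{thm}\label{thm3}
Let $\al>d/2$ and let both parts of Assumption \ref{A} hold. Then
\[
\|P^n_\theta-P^n_{\theta'}\|_{TV}\lesssim\big(n^{1/\beta-1/2}|\theta-\theta'|\big)^{\beta/(1+\beta)},\qquad\theta,\theta'\in\Theta.
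\]
Consequently, even if the noise law is known,
\[
\lim_{x\downarrow0}\liminf_{n\to\infty}\inf_{T_n}\sup_{\theta\in\Theta}\pr_\theta\big(n^{1/\beta-1/2}|T_n-\theta|\ge x\big)\ge\tfrac12,
\]
where the infimum is over all estimators.
\end{thm}

\begin{cor}
Let both parts of Assumption \ref{A} hold. If $\al$ is an even integer, the minimax rate for $\theta$ is $n^{1/\beta-1/2}$. If $\al\ge d(1/\beta-1/2)$, the supremum of the exponents $r$ for which $\theta$ is uniformly estimable at rate $n^r$ equals $1/\beta-1/2$.
\end{cor}

We note some consequences.
\begin{enumerate}
\item The range $\theta^{-1/2}$ has the same rates as $\theta$. For the planar NIG field with $\al=2$, the optimal rate is $\sqrt n$, although the Gaussian field with the same covariance admits no consistent estimator.
\item The exponent $1/\beta-1/2$ vanishes as $\beta\uparrow2$, in agreement with \cite{Zha04}.
\item We have $\tau>0$. Otherwise Theorem \ref{thm1} would contradict Theorem \ref{thm3} for $\Lam=S$.
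\end{enumerate}

\begin{rem}
We do not claim that the variance in Theorem \ref{thm1} is minimal. If $\al$ is not even, we do not know whether the rate $n^{1/\beta-1/2}$ itself is attainable. If moreover $\al<d(1/\beta-1/2)$, which forces $\beta<1$, our upper and lower exponents differ. Asymmetric noise, the Laplace noise of \cite{Bol14} and measurement errors are not covered.
\end{rem}

\section{Proofs of Lemmas \ref{Lnoise} and \ref{Lker}}\label{s4}

\subsection{Proof of Lemma \ref{Lnoise}}

The noise $\Lam_t$ has exponent $\Psi_t(u)=t^d\Psi(t^{-d/\beta}u)\le C|u|^\beta$. Since $1\wedge x^2\lesssim\int_0^1(1-\cos sx)ds$, its L\'evy measure $\nu_t$ satisfies $\int(1\wedge u^2z^2)\nu_t(dz)\lesssim|u|^\beta$. Split the jumps according to whether $\|zf(y)\|\le1$. By symmetry the small jumps contribute a centered variable, whose second moment is $\lesssim\|f\|_\beta^\beta$. The expected number of the other jumps has the same bound. This proves (1).

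By (1), we may take $f_t=f$ in (2). Since $\Psi_t(u)\to c^\beta|u|^\beta$, the characteristic functions converge by dominated convergence. \qed

\subsection{Proof of Lemma \ref{Lker}}

We have $|\sigma(\xi)|\lesssim1\wedge|\xi|^2$. Hence
\[
\hat\psi_h(\xi)=\Big(\frac{\theta h^2+\sigma(\xi)}{\theta h^2+|\xi|^2}\Big)^m
\]
is dominated by $C(1+|\xi|^2)^{-m}\in L^2$, and $\psi_h\to\psi$ in $L^2$.

Since $\sigma^k=|\xi|^{2k}+O(|\xi|^{2k+q})$, the operators $A_h^k$ and $(-\Delta)^k$ agree on polynomials of degree less than $2k+q$. Taylor's formula gives
\begin{equation}\label{taylor}
|A_h^kf(x)-(-\Delta)^kf(x)|\lesssim h^q\max_{|\gamma|=2k+q}\ \sup_{|x'-x|\le Ch}|\p^\gamma f(x')|,\qquad k\le m.
\end{equation}
Off the origin $(\theta-\Delta)^mG_\theta=0$. Therefore $|\psi_h(y)|\lesssim h^{d+q}|hy|^{-d-q}$ outside a fixed ball. This bound, \eqref{q} and the $L^2$ convergence imply convergence in $L^\beta$. Lemma \ref{Lnoise}(2) gives the last claim. \qed

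\section{Proofs of the main results}\label{s5}

\subsection{Preliminary asymptotics}

In this subsection and the next we work in the setting of Theorem \ref{thm1}. For a cube $Q\subset D$ let
\[
U_n(f,Q)=n^{-1/2}\sum_{j\in J_n,\,hj\in Q}f(\ep_{n,j}).
\]
The next proof uses approximation by finitely dependent fields, in the manner of \cite{EVW13}.

\begin{lem}\label{Lclt}
Let $f$ be bounded and Lipschitz. Then $\mathrm{Var}\,U_n(f,Q)\lesssim(\|f\|_\infty+\mathrm{Lip}f)^2$. If $f$ is odd, the limit $\tau_f^2=\lim N^{-d}\mathrm{Var}\sum_{j\in\{1,\dots,N\}^d}f(\ep_j)$ exists. For finitely many disjoint cubes, the $U_n(f,Q)$ then converge stably to independent $N(0,|Q|\tau_f^2)$ variables that are independent of $\Lam$.
\end{lem}

\begin{proof}
Replace the noise $\Lam_h$ on the cell $i+[0,1)^d$ by an independent copy. By Lemmas \ref{Lnoise} and \ref{Lker}, this changes $f(\ep_{n,j})$ in $L^2(\pr)$ by at most $C(\|f\|_\infty+\mathrm{Lip}f)\varrho_{i-j}$, where $\varrho_i=(1+|i|)^{-(d+q)\beta/2}$. This sequence is summable by \eqref{q}, and
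\[
\sum_i\Big(\sum_{j\in J_n}\varrho_{i-j}\Big)^2\le n\Big(\sum_i\varrho_i\Big)^2.
\]
The Efron--Stein inequality now gives the variance bound.

Let $f$ be odd, so that all the sums below are centered. Define $U_n^L$ by replacing $\psi_h$ with $\psi_h1_{\{|y|\le L\}}$. Each summand changes by $O(L^{-d/2})$ in $L^2(\pr)$. The same argument thus yields
\begin{equation}\label{mdep}
\sup_n\|U_n-U_n^L\|_{L^2(\pr)}\lesssim\sum_i\min(\varrho_i,L^{-d/2})\to0\qquad(L\to\infty).
\end{equation}
For fixed $L$, the summands of $U_n^L$ are bounded, stationary and finitely dependent, and their covariances converge by Lemma \ref{Lnoise}(2). The central limit theorem for such arrays \cite{Jan88} gives independent $N(0,|Q|\tau_{f,L}^2)$ limits. The bound \eqref{mdep} also holds for the field $(\ep_j)$. Hence $\tau_f$ exists and $\tau_{f,L}\to\tau_f$.

It remains to show that the convergence of $U_n^L$ is stable. Delete all jumps of $\Lam$ with $|z|>x$, for fixed $x>0$. Only finitely many of them lie near $D$, and each affects $O(L^d)$ summands. So $U_n^L$ changes by $O_p(n^{-1/2})$, and it is asymptotically independent of these jumps. As $x\downarrow0$ they generate $\sigma(\Lam)$. We conclude by \eqref{mdep}.
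\end{proof}

\begin{lem}\label{Llln}
The step function with value $R_j$ on $hj+(-h,0]^d$ converges in probability to $R$ in $L^2(D)$. Suppose that $F(e,r)$ is Lipschitz in $r\in\R^m$ uniformly in $e$, and is bounded and Lipschitz in $e$ for each $r$. Then, with $\bar F(r)=\E F(\ep_0,r)$,
\[
\frac1n\sum_{j\in J_n,\,hj\in Q}F(\ep_{n,j},R_j)\cip\int_Q\bar F(R(x))dx.
\]
Moreover, $\Gamma$ is a.s.\ positive definite.
\end{lem}

\begin{proof}
Let $k<m$. By Plancherel's theorem, $A_h^kG_{\theta_n}(\cdot+x)\to(-\Delta)^kG_\theta$ in $L^2$, uniformly in $|x|\le\sqrt dh$. The dominating function is $C(1+|\xi|^2)^{-1}$, which is in $L^2$ because $d\le3$. By \eqref{taylor} these kernels have uniform exponential tails. The corresponding $L^2(D)$-valued integrands therefore converge in $L^\beta$, and \eqref{tail} gives the first claim.

If $R_j$ is replaced by a constant $r$, the second claim follows from Lemmas \ref{Lker} and \ref{Lclt}. The convergence is locally uniform in $r$ by the Lipschitz property. It thus extends to random functions that are constant on the cubes of a fixed partition. Approximating $R$ in $L^1(D)$ by such functions proves the claim.

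Finally, take $m$ of the cubes $Q$. The $k$th coordinate of $\int_QR$ is $\Lam(f_{Q,k})$, where $f_{Q,k}=1_Q*(-\Delta)^kG_\theta$. A linear relation among these $m^2$ functions gives $\sum_k(-\Delta)^ku_k=0$ for compactly supported step functions $u_k$. The nonzero $u_k$ of largest index would then belong to $H^2(\R^d)$, which is impossible. So the $f_{Q,k}$ are linearly independent, and they remain so on some ball. Since $\Psi(u)\ge c^\beta|u|^\beta/2-C$, the joint characteristic function of the $\Lam(f_{Q,k})$ is $O(\exp(-c'|u|^\beta))$ for some $c'>0$. They therefore have a joint density, and their determinant is a.s.\ nonzero.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

Write $a=a(\theta_n)+n^{1-1/\beta}v$, so that
\[
e_j(a)=n^{1-1/\beta}(\ep_{n,j}+v\cdot R_j).
\]
Let $\tilde v_n$ and $\hat v_n$ correspond to $\tilde a_n$ and $\hat a_n$, and put $s_n=n^{1/\beta-1}\hat s_n$.

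\subsubsection{The initial estimators}
The point $\tilde v_n$ minimizes the convex function $n^{-1}\sum_j(|\ep_{n,j}+v\cdot R_j|-|\ep_{n,j}|)$. By Lemma \ref{Llln}, this converges in probability for each $v$ to $\int_DF_0(v\cdot R(x))dx$, where $F_0(u)=\E(|\ep_0+u|-|\ep_0|)$. Now $F_0(u)>0$ for $u\ne0$ and $\Gamma$ is positive definite, so the limit has $0$ as its unique minimizer. Every subsequence has a further subsequence along which the convergence holds a.s.\ for all rational $v$, and hence locally uniformly by convexity. It follows that $\tilde v_n\cip0$.

Consequently $n^{-1}\sum_j|\tilde v_n\cdot R_j|\cip0$. The empirical law of $\ep_{n,j}+\tilde v_n\cdot R_j$ thus converges in probability to the law of $\ep_0$, which has a positive density. Hence $s_n\cip s_0$.

\subsubsection{The quasi-score}
Equation \eqref{score} reads $\mathbb G_n(v)=0$, where
\[
\mathbb G_n(v)=\frac1n\sum_{j\in J_n}\bar R_j\,g\big((\ep_{n,j}+v\cdot R_j)/s_n\big).
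\]
For $s$ near $s_0$, the functions $\p_sg(\cdot/s)$ are odd, uniformly bounded and uniformly Lipschitz. By Lemma \ref{Lclt}, the integral of $|\p_sU_n(g(\cdot/s),Q)|^2$ over a neighborhood of $s_0$ has bounded expectation. The Cauchy--Schwarz inequality gives
\[
U_n(g(\cdot/s_n),Q)-U_n(g(\cdot/s_0),Q)=O_p(|s_n-s_0|^{1/2})=o_p(1).
\]
On each $Q$ the weight $\bar R_j$ is constant and tends in probability to $|Q|^{-1}\int_QR$. Lemma \ref{Lclt} therefore shows that
\begin{equation}\label{sclt}
\sqrt n\,\mathbb G_n(0)\to MN(0,\tau^2\Gamma)\quad\text{stably.}
\end{equation}

Next, $|g'((e+u)/s)-g'(e/s_0)|\lesssim|u|+|s-s_0|$ for $s$ near $s_0$, and $n^{-1}\sum_j|R_j|^2=O_p(1)$. Applying Lemma \ref{Llln} to $F(e,r)=rg'(e/s_0)$, we obtain for any $\eta_n\to0$ that
\begin{equation}\label{jac}
\sup_{|v|\le\eta_n}\big|\p_v\mathbb G_n(v)-(\lambda/s_0)\Gamma\big|\cip0.
\end{equation}
Choose $\eta_n\to0$ with $n^{-1/2}+|\tilde v_n|=o_p(\eta_n)$. With probability tending to one, the map $v\mapsto v-(s_0/\lambda)\Gamma^{-1}\mathbb G_n(v)$ is a $\frac12$-contraction of $\{|v|\le\eta_n\}$ into itself. Then $\mathbb G_n$ has exactly one root in this ball, and that root is $O_p(n^{-1/2})$. With probability tending to one it is the root nearest to $\tilde v_n$. By \eqref{jac},
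\[
\sqrt n\,\hat v_n=-(s_0/\lambda)\Gamma^{-1}\sqrt n\,\mathbb G_n(0)+o_p(1),
\]
and \eqref{sclt} gives the limit law. Uniform tightness follows because $\Theta$ is compact and the convergent sequence $(\theta_n)$ was arbitrary. \qed

\subsection{Proof of Theorem \ref{thm2}}\label{s53}

\subsubsection{Construction}
Put
\begin{gather*}
\om=d/\beta-d/2,\qquad \om_0=\al\wedge\om,\qquad \om_1=(1\wedge\om)/2,\qquad \om_2=2-d+d/\beta>0,\\
p_1=(\om_2+2)/\om_1,\qquad p_2=\om_2+2+(p_1+1)d/2.
\end{gather*}
Fix $\eta\in(0,1/p_1)$ with $\om_0-p_2\eta>dr$, and an integer $k>\max(\om_2+2,\om_0/\eta)$. Let
\[
t=h\lceil h^{\eta-1}\rceil,\qquad \ell=\lceil t^{-\beta/(12d)}\rceil,\qquad b_i=h\ell^i,\qquad \del_n=h^{\om_0}t^{-p_2}=o(n^{-r}).
\]
Let $I$ be the largest $i$ with $b_i\le t^{p_1}$, and put $b=b_I$. Then $I$ is bounded in $n$, and $t^{p_1+1}\le b\le t^{p_1}$.

Fix a real even $\varphi\in C_c^\infty((-\pi,\pi)^d)$ equal to $1$ near $0$. For a trial value $\vt\in[\theta_*,\theta^*+1]$, define $P_\vt$ by $\hat P_\vt(\xi)=(\vt+|\xi|^2)^{\al/2}\varphi(h\xi)$. Let $\nabla_tf(x)=f(x)-f(x+t\mathbf e)$, where $\mathbf e$ is the first unit vector. The residuals are
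\[
Y^\vt(x)=h^d\sum_{hj\in D}(\nabla_t^kP_\vt)(x-hj)X(hj),\qquad x\in h\Z^d.
\]
The differencing serves to suppress the unobserved part of the field.

A \emph{cube of level $i$} is a half-open cube $B$ of side $b_i$ with center $x_B\in h\Z^d$. We define its robust average $M_B$ recursively, as an iterated median of means (compare \cite{RB90}). At level $0$, let $M_B(Y)=Y(x_B)$. Fix three disjoint subsets of $\Z^d\cap[-\ell/8,\ell/8]^d$, of equal cardinality of order $\ell^d$. The \emph{children} of a cube $B$ of level $i+1$ are the cubes of level $i$ centered at $x_B+b_ij$, with $j$ in these subsets. They are disjoint subcubes of $B$ and form three groups. Let $M_B(Y)$ be the median of the three group means of $M_{B'}(Y)$ over the children $B'$.

The map $M_B$ is odd and monotone, and it commutes with adding constants. It uses only sites in the closed concentric cube $B^\circ$ of half the side. Hence
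\begin{equation}\label{lip}
|M_B(Y)-M_B(Y')|\le\max_{B^\circ\cap h\Z^d}|Y-Y'|.
\end{equation}

Let $B_*$ be a cube of level $I$ whose center $x_*$ is a grid point nearest to the center of $D$. Put $T(\vt)=M_{B_*}(Y^\vt)$. Starting from $\Theta$, bisect the current interval at its midpoint $\vt$. Keep the left half if $T(\vt)T(\theta^*+1)>0$, and the right half otherwise. Stop when the length is less than $\del_n$, and let $\check\theta_n$ be the midpoint of the last interval.

\subsubsection{Kernel estimates}
Say that $\hat f$ has \emph{order $s$} if $|\p^\gamma\hat f(\xi)|\le C_\gamma(1+|\xi|)^{s-|\gamma|}$ for all $\gamma$. Under a dyadic partition of frequency space, the pieces $f_i$, $i\ge0$, of $f$ then satisfy $|\p^\gamma f_i(y)|\lesssim2^{i(d+s+|\gamma|)}(1+2^i|y|)^{-L}$ for every $L$. In particular $\|\nabla_t^kf_i\|_\beta\lesssim2^{i(d+s-d/\beta)}\min(1,2^it)^k$. Summing over $i$ gives two bounds:
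\begin{align}
|\p^\gamma f(y)|&\lesssim(h+|y|)^{-d-s-|\gamma|}(1+|y|)^{-L}&&\text{if $s>-d$ and $\hat f=0$ for $|\xi|>C/h$},\label{sym1}\\
\|\nabla_t^kf\|_\beta&\lesssim t^{\om_2+2}&&\text{if $s=-4$}.\label{sym2}
\end{align}

First extend the sum defining $Y^\vt$ to all $j\in\Z^d$. By \eqref{sym1}, the added coefficients are $O(t^k(1+|hj|)^{-L})$ for $x\in B_*$. The change is therefore at most a constant times
\[
t^k\Big(h^d\sum_j(1+|hj|)^{-L}X(hj)^2\Big)^{1/2}.
\]
The square root is $\|\Lam(f)\|$ for a sequence-valued $f$ with $\int\|f(y)\|^2(1+|y|)^{L/2}dy\lesssim1$. For large $L$, H\"older's inequality gives $\|f\|_\beta\lesssim1$. By \eqref{tail} and \eqref{lip}, the extension changes $T$ by $O_p(t^k)=o_p(h^{\om_0})$, uniformly in $\vt$. We work with the extended sum until the last step.

Write $\del=\vt-\theta$. By Poisson summation, for $x\in h\Z^d$ the extended sum equals $\Lam(H(x,\cdot))$, where, with $\nabla_t$ acting on $x$,
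\[
H(x,y)=\nabla_t^k\{H^0(x,y)+\rho(x-y)\},\qquad H^0(x,y)=\sum_{l\in\Z^d}\kappa_l(x-y)e^{-2\pi il\cdot y/h}.
\]
Here $\hat\kappa_0(\xi)=\varphi(h\xi)$, $\hat\kappa_l(\xi)=\hat G_\theta(\xi+2\pi l/h)\hat P_\vt(\xi)$ for $l\ne0$, and
\[
\hat\rho(\xi)=\Big\{\Big(1+\frac{\del}{\theta+|\xi|^2}\Big)^{\al/2}-1\Big\}\varphi(h\xi).
\]
We use these formulas to define $H(x,y)$ for all $x\in\R^d$.

The function $\hat\rho$ has order $-2$, hence order $-d/2$, with constants $O(|\del|)$. For $l\ne0$, $\hat\kappa_l$ has order $\al$ with constants $O(h^\al|l|^{-\al})$. Also $\kappa_0$ is a rescaled Schwartz function. Using \eqref{sym1} and $\om_0=\al\wedge\om$, we get
\begin{align}
|\p^\gamma\rho(y)|&\lesssim|\del|\,|y|^{-d/2-|\gamma|}(1+|y|)^{-L},\label{rho}\\
|\p^\gamma\kappa_l(y)|&\lesssim(1+|l|)^{-\al}h^{\om_0}(h+|y|)^{-d-\om-|\gamma|}.\nonumber
\end{align}
Let $C'$ be any cube of side $h$, with center $y'$. In $H^0$, regard the two occurrences of $y$ as separate variables in $C'$. Bound the supremum over the first by the embedding $H^2\subset L^\infty$, and apply Parseval's identity in the second. Since $\sum_l(1+|l|)^{-2\al}<\infty$, we obtain
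\begin{equation}\label{H0}
\Big(h^{-d}\int_{C'}|\p_x^\gamma H^0(x,y)|^2dy\Big)^{1/2}\lesssim h^{\om_0}(h+|x-y'|)^{-d-\om-|\gamma|}.
\end{equation}

For a cube $B\subset B_*$ of level $i$, put
\[
\|f\|_B^2=\sum_{|\gamma|\le2}b_i^{2|\gamma|-d}\int_{B^\circ}|\p^\gamma f|^2,\qquad
B^+=\bigcup_{l=0}^k(B+lt\mathbf e),\qquad u_i=h^{\om_0}b_i^{-d/2}+|\del|b^{\om_1}.
\]
Then $\sup_{B^\circ}|f|\lesssim\|f\|_B$. We claim the following bounds for $L^\beta$ norms in $y$.
\begin{itemize}
\item[(a)] If $B$ has level $0$, then $H(x_B,y)1_{B^+}(y)$ has norm $\lesssim u_0$.
\item[(b)] If $B'$, of level $i$, is a child of $B$, then $\|H(\cdot,y)\|_{B'}1_{B^+\setminus B'^+}(y)$ has norm $\lesssim u_i$.
\item[(c)] The function $\|H(\cdot,y)1_{\{y\notin B_*^+\}}-\nabla_t^k\rho(x_*-y)\|_{B_*}$ has norm $\lesssim u_I$.
\end{itemize}
Treat each of the $k+1$ translates in $\nabla_t^k$ separately, and let $z$ be the distance from $y$ to the translated center. By \eqref{H0} and H\"older's inequality on each cell, the contribution of $H^0$ at level $i$ is at most a constant times
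\[
h^{\om_0}\Big(\int(b_i+z)^{-(d+\om)\beta}dy\Big)^{1/\beta}\lesssim h^{\om_0}b_i^{-d/2}.
\]
For $\rho$ and $y\in B_*^+$, the bound \eqref{rho} gives $|\del|z^{-d/2}$. On a set of measure $O(b^d)$, this has $L^\beta$ norm $O(|\del|b^\om)$. For $y\notin B_*^+$ in (c), the mean value theorem gains a factor $b/z\lesssim(b/z)^{\om_1}$. Since $\om_1<\om$, the resulting norm is $O(|\del|b^{\om_1})$. This proves (a)--(c).

\subsubsection{Induction over the levels}
Let $Z_B$ be the value of $M_B$ at the field $x\mapsto\Lam(H(x,\cdot)1_{B^+})$. It is a symmetric variable. The variables $Z_{B'}$ for the children of $B$ are independent, since the sets $B'^+$ are disjoint when $b<t$. We show that at level $i$
\begin{equation}\label{ind}
\pr(|Z_B|>v_i)\lesssim\ell^{-3d},\qquad v_i=(C\log n)^i\,\ell^{6d/\beta}u_i.
\end{equation}
Level $0$ follows from (a) and \eqref{tail}.

Assume \eqref{ind} at level $i$. In one group of children, all $|Z_{B'}|$ are at most $v_i$ except with probability $O(\ell^{-2d})$. Given the absolute values, the signs are independent and uniform. By Hoeffding's inequality, the group mean is $O(v_i\ell^{-d/2}\log n)$ except with probability $O(\ell^{-2d})$. The median violates this bound only if two groups do, which has probability $O(\ell^{-4d})$.

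By \eqref{lip}, (b), \eqref{tail} and a union bound over the children, $Z_B$ differs from this median by $O(\ell^{5d/\beta}u_i)$, except with probability $O(\ell^{-4d})$. Since $u_i\le\ell^{d/2}u_{i+1}$ and $d/2<d/\beta$, we obtain \eqref{ind} at level $i+1$.

\subsubsection{Conclusion}
Define $f_h$ by $\hat f_h=\frac\al2(\theta+|\xi|^2)^{-1}\varphi(h\xi)$, and let $\zeta=\Lam(\nabla_t^kf_h(x_*-\cdot))$. This variable does not depend on $\vt$. The function $\hat\rho-\del\hat f_h$ has order $-4$, with constants $O(|\del|)$. Combine \eqref{ind}, (c), \eqref{sym2}, \eqref{tail} and \eqref{lip}, and note that $(C\log n)^I\ell^{6d/\beta}\le t^{-1}$. For each $\vt$, except with probability $O(\ell^{-3d})$,
\begin{equation}\label{T}
|T(\vt)-\del\zeta|\lesssim t^{-1}\big(h^{\om_0}b^{-d/2}+|\del|t^{\om_2+2}\big)\le(\del_n+|\del|)\,t^{\om_2+1}.
\end{equation}

In law, $t^{-\om_2}\zeta$ equals $\Lam_t(F_n)$, where
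\[
\hat F_n(\xi)=\tfrac\al2(1-e^{i\xi_1})^k(\theta t^2+|\xi|^2)^{-1}\varphi(h\xi/t).
\]
The functions $F_n$ converge in $L^2$ to a nonzero limit, uniformly in $\theta$. By Lemma \ref{Lnoise}(2), the part of $\Lam_t(F_n)$ coming from a large fixed ball tends to a nondegenerate stable law. The remaining part is independent of it. Hence $\pr(|\zeta|\ge t^{\om_2+1/2})\to1$ uniformly in $\theta$.

Consider the dyadic subintervals of $\Theta$ that have length at least $\del_n$ and distance at most $\del_n$ from $\theta$. Let $\mathcal G$ consist of their midpoints and of $\theta^*+1$. This set is nonrandom and has $O(\log n)$ points. With probability tending to one, \eqref{T} holds at all of them. It also holds for the original statistic, because $h^{\om_0}\le\del_nt^{\om_2+1}$. So, with probability tending to one, $T(\vt)$ has the sign of $(\vt-\theta)\zeta$ for all $\vt\in\mathcal G$ with $|\vt-\theta|\ge\del_n$.

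On this event each interval of the bisection stays within distance $\del_n$ of $\theta$. Indeed, if its midpoint is within $\del_n$ of $\theta$, then so are both halves; otherwise the half nearer to $\theta$ is kept. Therefore $|\check\theta_n-\theta|\le2\del_n=o(n^{-r})$. \qed

\subsection{Proof of Theorem \ref{thm3}}

\subsubsection{A sampling inequality}
Let $C_j$ be the cube of side $h$ centered at $hj$. The next lemma uses the oscillation method for sampling in shift-invariant spaces \cite{AG01}. We need it uniformly in $h$ and for kernels that may be unbounded. Lattice points are omitted from all infima.

\begin{lem}\label{Lsamp}
There are an integer $M_0$ and a nonnegative even sequence $w\in\ell^1(\Z^d)$ with the following property. Let $\mathcal S_j$ be the partition of $C_j$ into $M_0^d$ equal cubes. If $\theta h^2\le1$, then every finite sum $u=\sum_jz_jG_\theta(hj-\cdot)$ satisfies
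\[
\|u\|_{L^2(C_j)}\le h^{d/2}\sum_lw_{j-l}\sum_{B\in\mathcal S_l}\inf_B|u|.
\]
\end{lem}

\begin{proof}
By scaling we may take $h=1$ and replace $\theta$ by $\mu\in(0,1]$. Let $\varphi$ be as in Section \ref{s53}. Choose $\varphi_1\in C_c^\infty(\R^d\setminus\{0\})$ whose $2\pi\Z^d$-translates sum to $1$. Define
\[
\hat F=\varphi,\qquad \hat F_\mu=\varphi_1\,(\mu+|\xi|^2)^{\al/2},\qquad \hat E_\mu=(1-\varphi)(\mu+|\xi|^2)^{-\al/2}.
\]
Since $(\mu+|\xi|^2)^{\al/2}\hat u=\sum_jz_je^{-ij\cdot\xi}$ is periodic, we have
\begin{equation}\label{repr}
z_j=(F_\mu*u)(j),\qquad u=F*u+\sum_jz_jE_\mu(\cdot-j).
\end{equation}
For $\mu\in[0,1]$, the $F_\mu$ form a bounded set of Schwartz functions. The $E_\mu$ form a compact subset of $L^2$, and away from the origin they are uniformly smooth and rapidly decreasing.

Put $x_j=\|u\|_{L^2(C_j)}$, $w^0_j=(1+|j|)^{-d-1}$ and $x^*=\sum_jw^0_jx_j$. By \eqref{repr}, $|z_j|\lesssim(1+|j|)^{d+1}x^*$, and $u-z_0E_\mu$ has $C^1$ norm $O(x^*)$ on $C_0$. Let $\eta>\sqrt d/M_0$. The cubes of $\mathcal S_0$ that meet $\{|y|<\eta\}$ lie in $\{|y|<2\eta\}$, where $|u|\lesssim(1+|E_\mu|)x^*$. On each other cube, $u$ oscillates by at most $C_\eta x^*/M_0$. Hence
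\[
x_0\le\sum_{B\in\mathcal S_0}\inf_B|u|+\Big(C\big\|1+|E_\mu|\big\|_{L^2(|y|<2\eta)}+C_\eta/M_0\Big)x^*.
\]
Choose $\eta$, and then $M_0$, so that the bracket is at most $\varepsilon=1/(2\|w^0\|_1)$ for all $\mu$. The same inequality holds in every cell by translation. Since $(x_j)$ is bounded, iterating it proves the lemma with $w=\sum_{i\ge0}(\varepsilon w^0)^{*i}$.
\end{proof}

\subsubsection{Conditioning on the variances}
We use the conditionally Gaussian representation of type G noise, as in \cite{Bol14}. Let $V=\sum v\,\del_y$, where the points $(y,v)$ are Poisson with intensity $dy\,\pi(dv)$. We may realize $\Lam$ so that, given $V$, the $\Lam(f)$ are jointly centered Gaussian with variances $\|f\|_V^2=\int f^2dV$. Since $\Psi(\sqrt{2s})=\int(1-e^{-sv})\pi(dv)$, Assumption \ref{A}(1) gives, for $x\ge1$ and cubes with $|B|\le1$,
\begin{equation}\label{V}
\pi(v>x)\lesssim x^{-\beta/2},\qquad \int_0^xv\,\pi(dv)\lesssim x,\qquad
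\E\frac1{V(B)}=\int_0^\infty e^{-|B|\Psi(\sqrt{2s})}ds\lesssim|B|^{-2/\beta}.
\end{equation}

For $z\in\R^n$ let $u_z=\sum_{hj\in D}z_jG_\theta(hj-\cdot)$, and define $u'_z$ in the same way with $\theta'$. By Lemma \ref{Lsamp}, $\|u_z\|_V=0$ forces $z=0$. So $\mathcal Ku_z=u_z'-u_z$ defines a linear map from an $n$-dimensional subspace of $L^2(V)$ into $L^2(V)$. Take the linear combinations of the data that correspond to an orthonormal basis of this subspace. Their conditional covariance is the identity under $\theta$. Under $\theta'$ it is a matrix $\Sigma$ with
\[
\|\Sigma-\mathrm{Id}\|_{HS}\le2\|\mathcal K\|_{HS}+\|\mathcal K\|_{HS}^2.
\]
Pinsker's inequality for Gaussian laws, averaged over $V$, now gives
\begin{equation}\label{tv}
\|P^n_\theta-P^n_{\theta'}\|_{TV}\lesssim\E(1\wedge\|\mathcal K\|_{HS}),\qquad
\|\mathcal K\|_{HS}^2=\int\sup_{\|u_z\|_V\le1}|\mathcal Ku_z(y)|^2\,V(dy).
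\end{equation}

\subsubsection{The Hilbert--Schmidt norm}
Fix $\chi\in C_c^\infty(\R^d)$ equal to $1$ on $D$, and put
\[
f_y=(\theta-\Delta)^{\al/2}\big\{\chi\,(G_{\theta'}-G_\theta)(\cdot-y)\big\}.
\]
We have $(1+|\xi|^2)^{\al/2}|\hat G_{\theta'}-\hat G_\theta|\lesssim|\theta-\theta'|(1+|\xi|^2)^{-1}$, and the right side is square integrable because $d\le3$. Together with the exponential decay of the derivatives of $\p_\theta G_\theta$, this gives
\begin{equation}\label{fy}
\|f_y\|_2\lesssim|\theta-\theta'|e^{-c_0|y|}.
\end{equation}
Since $G_\theta*f_y=(G_{\theta'}-G_\theta)(\cdot-y)$ on $D$, we have $\mathcal Ku_z(y)=\int u_zf_y\,dx$.

Let $W_j=\sum_{B\in\mathcal S_j}1/V(B)$ and $\bar f_y(j)=\|f_y\|_{L^2(C_j)}$. By the Cauchy--Schwarz inequality,
\[
\sum_{B\in\mathcal S_j}\inf_B|u_z|\le W_j^{1/2}\Big(\int_{C_j}u_z^2\,dV\Big)^{1/2}.
\]
Lemma \ref{Lsamp} and the Cauchy--Schwarz inequality then yield
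\[
|\mathcal Ku_z(y)|^2\le\Big(\sum_j\|u_z\|_{L^2(C_j)}\bar f_y(j)\Big)^2\le\|u_z\|_V^2\,\frac1n\sum_jW_j\,(w*\bar f_y)(j)^2.
\]

For $M\ge1$, let $\Omega_M$ be the event that all points of $V$ satisfy $v\le Me^{c_0|y|}$. By \eqref{V}, $\pr(\Omega_M^c)\lesssim M^{-\beta/2}$ and $\E W_j\lesssim n^{2/\beta}$. Adding a point to $V$ can only decrease $W_j$. The Mecke formula \cite[Theorem 4.1]{LP18}, Young's inequality, \eqref{V} and \eqref{fy} therefore give
\[
\E\big(\|\mathcal K\|_{HS}^21_{\Omega_M}\big)\lesssim n^{2/\beta-1}\int Me^{c_0|y|}\|f_y\|_2^2\,dy\lesssim Mx^2,\qquad x:=n^{1/\beta-1/2}|\theta-\theta'|.
\]
By \eqref{tv}, the total variation distance is $\lesssim M^{-\beta/2}+M^{1/2}x$. For $0<x\le1$ take $M=x^{-2/(1+\beta)}$; for other $x$ the asserted bound is trivial.

Finally, if $|\theta-\theta'|=2xn^{1/2-1/\beta}$, then for any estimator the two probabilities of an error of at least $xn^{1/2-1/\beta}$ sum to at least $1-\|P^n_\theta-P^n_{\theta'}\|_{TV}$. This proves the minimax bound. \qed

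\end{document}
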